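\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\lesssim}
\newcommand{\lb}{\lessapprox}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
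\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\title[Conformal scattering below the energy norm]{Large data conformal scattering of the Maxwell-scalar field system on de Sitter space below the energy norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the scattering operator of the conformally invariant Maxwell-scalar field system on de Sitter space for data of arbitrary size in $H^s\oplus H^{s-1}$, for every $s>3/4$. The operator loses no derivatives and is the restriction of a real analytic diffeomorphism to the set of admissible data. It obeys two-sided linear bounds of all orders, with constants depending only on a norm weaker than the energy. The proof combines an angular decomposition adapted to the group structure of $\Sp^3$ with an almost conserved energy, whose increments are summed using the dispersion of the Maxwell field.
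\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

Conformal scattering describes the late time behaviour of a massless field by its trace on the boundary $\scri$ of Penrose's compactification \cite{Pen65}. The approach originates in the radiation fields of Friedlander \cite{Fri80}, and was developed on curved backgrounds by Mason and Nicolas \cite{MN04}. The two null infinities of de Sitter space are spacelike slices of the Einstein cylinder $\mathbb{R}\times\Sp^3$. A scattering theory for a conformally invariant equation therefore requires the solution of an ordinary Cauchy problem for a time $\pi$, in a class which the evolution preserves.

For the Maxwell-scalar field system this programme was begun by Taujanskas \cite{Tau19a}, who constructed bounded invertible scattering operators for small data in $H^m\oplus H^{m-1}$, $m\geq 2$, and left their continuity and differentiability open. Large regular data were then treated in \cite{Tau19b}, by transferring the estimates of Eardley and Moncrief \cite{EM82} to the cylinder. More recently Nicolas and Taujanskas \cite{NT25} solved the system globally for all finite energy data, in Lorenz gauge. Their gauge invariant energy suffers no loss, but the scalar field is obtained in $H^{1-\delta}$ and the potential in $H^{1/2-\delta}$.

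More is known about the Cauchy problem in Minkowski space, where the critical exponent is $s=1/2$. Klainerman and Machedon \cite{KM94} proved global well-posedness at the energy level $s=1$. Local well-posedness was obtained for $s>3/4$ by Cuccagna \cite{Cuc99}, and for small data with $s>1/2$ by Machedon and Sterbenz \cite{MS04}. Keel, Roy and Tao \cite{KRT11} proved global well-posedness for $s>\sqrt3/2$, and mentioned $s>3/4$ as a range that one might hope for. The best global result known to us is that of Gavrus \cite{Gav22}, who reached $s>5/6$. Here we obtain the range $s>3/4$ on the Einstein cylinder, and hence on de Sitter space.

After an informal account of the results, we fix notation in Section~\ref{sec:conv}, introduce the system in Section~\ref{sec:system} and state the theorems in Section~\ref{sec:main}. Section~\ref{sec:null} contains the multilinear estimates and Section~\ref{sec:lwp} the local theory. The modified energy is defined in Section~\ref{sec:energy} and shown to be almost conserved in Section~\ref{sec:increment}. The proofs are completed in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. The facts about $\Sp^3$ that we need are collected in the appendix.

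\section{Results}

We remove the smallness assumption of \cite{Tau19a} and lower the regularity to below the energy norm. In outline, the results are as follows.

\begin{theorem}
Let $s>3/4$. For data of any size, the $H^s\oplus H^{s-1}$ norms of the rescaled solution on $\scri^-$ and on $\scri^+$ are equivalent. The constants depend on the data only through its $H^{s_0}\oplus H^{s_0-1}$ norm, for any chosen $s_0\in(3/4,s]$.
\end{theorem}

\begin{theorem}
For every $s>3/4$ the scattering operator is a bijection from all admissible $H^s\oplus H^{s-1}$ data on $\scri^-$ onto all such data on $\scri^+$. It extends to a real analytic diffeomorphism of the ambient Hilbert space.
\end{theorem}

The case $s=1$ is a finite energy scattering theory without loss of regularity, in Coulomb gauge. We know of no earlier result on this background for $s<1$. We do not reach the whole subcritical range: our method says nothing about $1/2<s\leq3/4$. We also make no claim about Minkowski space.

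The proof follows the $I$-method \cite{CKSTT02}, which was applied to this system in \cite{KRT11}. From \cite{KRT11} we also take the idea of measuring low frequencies in Lebesgue spaces other than $L^2$. A modified energy that respects the gauge structure was used in \cite{Gav22}; ours is different, but has the same purpose. The local theory is set in spaces like those of \cite{Cuc99}.

Two further ingredients are needed. The first is a proof of null form estimates directly on $\Sp^3=\mathrm{SU}(2)$. Such estimates on compact manifolds go back to Sogge \cite{Sog93}, and Peter--Weyl theory was used for the wave map null form in \cite{Tau23}. We localize in angle by projecting onto nearly extreme weights of a left-invariant vector field. These projections commute with the wave group and have exact support properties under multiplication.

The second concerns the cubic part of the energy increment. Estimating it separately on each interval of local existence is what leads to the exponent $5/6$. We instead expand the Maxwell field by Duhamel's formula on intervals which contain a large number $p$ of these, with $p$ depending on the frequency. The free part disperses, and costs a factor $p^{1/2}$ rather than $p$. The remainder is quadrilinear and behaves like the Coulomb interaction. A linear-nonlinear decomposition on long intervals was used for the cubic wave equation by Roy \cite{Roy09}. Our use of $L^1L^\infty$ bounds in the quadrilinear estimate is inspired by \cite{MS04,KST15}.

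\section{Conventions}\label{sec:conv}

We identify $\Sp^3$ with $\mathrm{SU}(2)$ and fix a left-invariant orthonormal frame $X_1,X_2,X_3$ with $[X_i,X_j]=2\epsilon_{ijk}X_k$. Vector fields are triples of functions in this frame, and scalar operators act on them componentwise. The symbols $\nabla$ and $\Delta$ refer to $\Sp^3$, and $\cP$ is the projection onto divergence free fields. We write $\|\cdot\|_q$ for the norm of $L^q(\Sp^3)$, $\|\cdot\|_{q,q'}$ for that of $L^q_\tau L^{q'}(\Sp^3)$, and $\langle\cdot,\cdot\rangle$ for the real $L^2$ inner product. Transposes are taken with respect to the bilinear pairing.

The operator $\Lambda=(1-\Delta)^{1/2}$ has eigenvalues $k=1,2,\dots$, with eigenspaces $E_k$ of dimension $k^2$, and $E_kE_l\subset\bigoplus_{j<k+l}E_j$. Thus, if the integral of a product is nonzero, the two highest frequencies in it are comparable.

Fix an even smooth function $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The letters $n,m,r,K,L,M,N,\lambda$ denote dyadic numbers $\geq1$. Put $P_{\leq n}=\chi(\Lambda/n)$, $P_1=P_{\leq1}$, $P_n=P_{\leq n}-P_{\leq n/2}$ for $n>1$, and $f_n=P_nf$. A function has \emph{frequency} $n$ if its spectrum lies in $[n/2,2n]$. We let $\tilde P_n$ be a similar multiplier which equals $1$ on $[n/4,4n]$.

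The kernels of these multipliers are $O(n^3(1+nd)^{-10})$, where $d$ is the distance, and each derivative costs a factor $n$. We freely use the resulting Bernstein inequalities, and the bound $\|\e^{i\sigma\Lambda}\tilde P_n\|_{L^q\to L^q}\la(1+n|\sigma|)^C$. An operator has \emph{order zero} if it commutes with $\Lambda$ and is bounded on functions of frequency $n$ in every $L^q$, $1\leq q\leq\infty$, uniformly in $n$. Examples are $X_i/n$, $\cP$, $n\curl^{-1}\cP$, and the helicity projections $\cP_\pm$ of Appendix~\ref{app:curl}, which satisfy
\begin{equation}\label{helicity}
\cP=\cP_++\cP_-,\qquad \curl\cP_\pm=(\pm\Lambda-1)\cP_\pm .
\end{equation}

The number $\epsilon>0$ is arbitrarily small, and implicit constants may depend on it. We write $x\lb y$ if $x\la\bar n^\epsilon y$, where $\bar n$ is the largest frequency in the estimate.

\section{The Maxwell-Scalar Field System on de Sitter Space}\label{sec:system}

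\subsection{Conformal Compactification}
De Sitter space is $\mathbb{R}\times\Sp^3$ with the metric $\d\eta^2-H^{-2}\cosh^2(H\eta)\mathfrak{s}_3$, where $\mathfrak{s}_3$ is the round metric. Let $\tan(\tau/2)=\tanh(H\eta/2)$ and $\Omega=H\cos\tau=H/\cosh(H\eta)$. Multiplying the metric by $\Omega^2$ gives the metric $\d\tau^2-\mathfrak{s}_3$ of the Einstein cylinder, on the slab $|\tau|<\pi/2$. We put $\scri^\pm=\{\tau=\pm\pi/2\}$ and $\Sigma=\{\tau=0\}$. The system
\[
\nabla^bF_{ab}=\Im(\bar\phi\D_a\phi),\qquad \D^a\D_a\phi+\tfrac16R\phi=0,
\]
where $F=\d A$ and $\D_a=\nabla_a+iA_a$ (here $\nabla_a$ is the spacetime connection), is conformally invariant. The physical fields are recovered from those on the cylinder by $\tilde\phi=\Omega\phi$ and $\tilde A=A$.

\subsection{Field Equations and Gauge Fixing}
Write $A=a\,\d\tau+\bA$. We use the strong Coulomb gauge of \cite{Tau19a}, in which $\dive\bA=0$ and $a$ has mean zero on each slice. Let $\D_0=\partial_\tau+ia$ and $\D=\nabla+i\bA$, and take $\psi=\D_0\phi$ as the momentum. With $\rho=\Im(\bar\phi\psi)$ and $\bJ=\Im(\bar\phi\D\phi)$, consider
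\begin{equation}\label{system}
\D_0\phi=\psi,\qquad \D_0\psi=\D\cdot\D\phi-\phi,\qquad \ddot\bA+\curl^2\bA=-\cP\bJ,\qquad \Delta a=\rho-\mathcal{Q},
\end{equation}
where $\mathcal{Q}$ is the mean of $\rho$. The first two equations give $\dot\rho=\dive\bJ$. Hence $\mathcal{Q}$ is conserved, and $\bE=\dot\bA-\nabla a$ satisfies
\begin{equation}\label{ampere}
\dot\bE=-\curl^2\bA-\bJ .
\end{equation}
When $\mathcal{Q}=0$, \eqref{system} is the Maxwell-scalar field system. Allowing $\mathcal{Q}\neq0$ extends it to a linear phase space.

\begin{definition}
Let $\cH^s$ be the real Hilbert space of $u=(\phi,\psi,\bA,\dot\bA)\in H^s\times H^{s-1}\times H^s\times H^{s-1}$ with $\bA,\dot\bA$ real and divergence free. The data $u$ is \emph{admissible} if $\mathcal{Q}(u)=0$. The closed set of admissible data is denoted by $\mathcal{A}^s$.
\end{definition}

For $s\geq1$ this is the notion of admissibility in \cite{Tau19a}, after the substitution $\dot\phi=\psi-ia\phi$.

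\section{Main Theorems}\label{sec:main}

\begin{theorem}[Energy Estimates]\label{thm:estimates}
Let $s>3/4$. The system \eqref{system} has a global smooth solution for all smooth data, and the solution maps extend uniquely to a continuous flow $\Phi_\tau$ on $\cH^s$. Its orbits solve \eqref{system} in the sense of distributions and conserve $\mathcal{Q}$. Each $\Phi_\tau$ is a real analytic diffeomorphism of $\cH^s$. Moreover:
\begin{enumerate}[(i)]
\item if $s<1$, there is $C=C(s)$ such that $\|\Phi_\tau u\|_{\cH^s}\leq C(1+|\tau|+\|u\|_{\cH^s})^C$;
\item if $3/4<s_0\leq s$, $\|u\|_{\cH^{s_0}}\leq R$ and $|\tau|\leq T$, there is $C=C(s,s_0,R,T)$ such that
\[
C^{-1}\|u\|_{\cH^s}\leq\|\Phi_\tau u\|_{\cH^s}\leq C\|u\|_{\cH^s}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Scattering for Large Data]\label{thm:scattering}
Let $s>3/4$. The wave operators $\mathfrak{T}^\pm:\mathcal{A}^s(\Sigma)\to\mathcal{A}^s(\scri^\pm)$, which send data to the traces of its development, and the scattering operator
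\[
\mathscr{S}=\mathfrak{T}^+\circ(\mathfrak{T}^-)^{-1}:\mathcal{A}^s(\scri^-)\longrightarrow\mathcal{A}^s(\scri^+)
\]
are restrictions of real analytic diffeomorphisms of $\cH^s$, and are onto. They and their inverses are Lipschitz on bounded sets and obey the bounds of Theorem~\ref{thm:estimates}.
\end{theorem}

The norms used in \cite{Tau19a} are $\mathrm{S}_k=\|(\phi,\bA,a)\|_{H^k}^2+\|(\dot\phi,\dot\bA)\|_{H^{k-1}}^2$.

\begin{corollary}\label{cor:main}
For every integer $k\geq1$ and all admissible data, $\mathrm{S}_k(\tau)\simeq\mathrm{S}_k(0)$ for $|\tau|\leq\pi/2$, with constants depending only on $k$ and an upper bound for $\mathrm{S}_1(0)$. For all data in $\mathcal{A}^s$, $s>3/2$, the physical fields satisfy $|\tilde\phi|+|\tilde A_\eta|\la\e^{-H|\eta|}$ and $|\tilde\bA|_{\mathfrak{s}_3}\la1$.
\end{corollary}

\section{Null Form Estimates}\label{sec:null}

\subsection{Waves}
A \emph{wave} is a function $f\in L^2(\mathbb{R}\times\Sp^3)$ together with a sign $\pm$. Complex conjugation reverses the sign. Put $\Theta=-i\partial_\tau\mp\Lambda$ and $Q_{\leq L}=\chi(\Theta/L)$, and define $Q_L$ in the same way as $P_n$. The wave has \emph{modulation at most} $L$ if $|\Theta|\leq2L$ on its spectrum. Let
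\[
\|f\|_W=\sup_LL^{1/2}\|Q_Lf\|_{2,2}.
\]
Then $\|f\|_{2,2}\la\|f\|_W$, and $\|f\|_W\la L^{1/2}\|f\|_{2,2}$ if the modulation is at most $L$. The operators $Q_{\leq L}$ are uniformly bounded on $W$ and on $L^\infty L^2$. We write $\mathcal{T}_\sigma f(\tau)=f(\tau-\sigma)$.

On $\Sp^3$ let $\|f\|_{(r)}=r^{3/2}\sup_x\|f\|_{L^2(B(x,1/r))}$. If $h$ has spectrum in $\Lambda\la r$, the kernel bounds give
\begin{equation}\label{holder}
\|h\|_\infty\la\|h\|_{(r)},\qquad \|hf\|_2\la\|h\|_2\|f\|_{(r)},\qquad \Big|\int hfg\Big|\la\|h\|_1\|f\|_{(r)}\|g\|_{(r)} .
\end{equation}
The next lemma is a version of the improved Strichartz estimate of Klainerman and Tataru \cite{KT99}.

\begin{lemma}\label{lem:strichartz}
If $f$ is a wave of frequency $n\gtrsim r$, then
\[
\big\|\|f\|_{(r)}\big\|_{L^2_\tau}\la\sum_L\min(Lrn\log2r,\,r^3)^{1/2}\|Q_Lf\|_{2,2}\la r^\epsilon(rn)^{1/2}\|f\|_W .
\]
In particular $\|f\|_{2,\infty}\la n^{1+\epsilon}\|f\|_W$.
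\end{lemma}

\begin{proof}
At distance $\theta$ the kernel of $\e^{i\sigma\Lambda}\tilde P_n^2$ is $\frac{1}{2\pi^2}\sum_k\beta(k/n)\e^{ik\sigma}k\frac{\sin k\theta}{\sin\theta}$, with $\beta\in C_c^\infty(0,\infty)$. By Poisson summation it is bounded by
\[
\frac{Cn^2}{\sin\theta}\sum_\pm\big(1+n\operatorname{dist}(\sigma\pm\theta,2\pi\mathbb{Z})\big)^{-10}.
\]
A sphere of radius $\theta$ meets a ball of radius $1/r$ in a set of area at most $C\min(r^{-2},\sin^2\theta)$, which is $\la r^{-2}\sin\theta/(r^{-1}+\sin\theta)$. For any two such balls, Schur's test therefore gives
\[
\|1_B\e^{i\sigma\Lambda}\tilde P_n^21_{B'}\|_{L^2\to L^2}\la nr^{-2}(r^{-1}+|\sin\sigma|)^{-1}.
\]
Let $S=\tilde P_nQ_{\leq2L}$. Then $SS^*=\int\kappa(\sigma)\e^{\pm i\sigma\Lambda}\tilde P_n^2\mathcal{T}_\sigma\,\d\sigma$ with $|\kappa(\sigma)|\la L(1+L|\sigma|)^{-2}$. For any measurable family of balls $B(\tau)$, Young's inequality in $\tau$ shows that $1_BSS^*1_B$ has norm $\la nr^{-2}L\log2r$ on $L^2(\mathbb{R}\times\Sp^3)$. Since $Q_Lf=SQ_Lf$, this gives the first entry of the minimum. The second is trivial. The last inequality follows on splitting the sum at $L=r^2$.
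\end{proof}

\subsection{Angular Decomposition}
For divergence free $\bB$ let
\[
\T(\bB,f,g)=\iint(\bB\cdot\nabla f)\,g=-\T(\bB,g,f).
\]
In this section $\bB,f,g$ are waves, of any signs, with frequencies $(n_0,n_1,n_2)=(K,m,M)$. By antisymmetry we may assume that $m\leq M$. We put $r=\min(K,m)$. Unless $\T$ vanishes, the other two frequencies are comparable to $M$.

\begin{lemma}\label{lem:angular}
Let $\bB,f,g$ have modulation at most $L$. Then $\T(\bB,f,g)$ is a sum of $O(1)$ terms
\[
\nu\int_{\Sp^2}\Big(\iint S_0^\omega\bB\;S_1^\omega f\;S_2^\omega g\Big)\d\varpi(\omega),\qquad|\nu|\la m\min(1,L/r)^{1/2}.
\]
The measure $\varpi$ and the operators $S_i^\omega$ depend only on $L$, the frequencies and the signs. The $S_i^\omega$ act in the space variable, have order zero uniformly in $\omega$, and satisfy
\begin{equation}\label{square}
\int\|S_i^\omega h\|_2^2\,\d\varpi\la(M/n_i)\|h\|_2^2 .
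\end{equation}
If $n_i=r$, then also
\begin{equation}\label{capbounds}
\|S_i^\omega\|_{L^2\to L^\infty}\la r\min(L,r)^{1/2},\qquad\|S_i^\omega\e^{i\sigma\Lambda}\|_{L^\infty\to L^\infty}\la(1+L|\sigma|)^C .
\end{equation}
\end{lemma}

\begin{proof}
Let $c>0$ be a small absolute constant. If $L>cr$, take for $\varpi$ a probability measure, and let $\nu=m$, $S_0\bB=\tilde P_KB_i$, $S_1=m^{-1}X_i\tilde P_m$ and $S_2=\tilde P_M$, for $i=1,2,3$.

Suppose that $L\leq cr$. We use the caps $\Pi_L^\omega=\chi((\Lambda-|D_\omega|)/L)$, where $D_\omega=-i\omega^jX_j$. Their properties are proved in Lemma~\ref{lem:caps}. Expand the three scalar factors $B_i$, $X_if$, $g$ in eigenfunctions of $\Lambda$. Since the time frequencies add up to zero, the eigenvalues satisfy $|\pm k_0\pm k_1\pm k_2|\leq6L$, with the signs of the three waves. So $\T$ vanishes if the signs agree. Otherwise one factor has the sign opposite to the other two. Its eigenvalue $k$ satisfies $k\geq k'+k''-6L$, and in particular $k\simeq M$. Apply to this factor the identity
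\[
1=\frac{L\Lambda}{c_LM}\int\Pi_L^\omega\,\d\varpi(\omega),\qquad\d\varpi=\frac ML\,\d\omega,
\]
of Lemma~\ref{lem:caps}(a). For fixed $\omega$, expand further in eigenfunctions of $D_\omega$. This operator is a derivation, so its eigenvalues $j,j',j''$ on the three factors add up to zero. Hence
\[
|j'|+|j''|\geq|j|\geq k-2L\geq k'+k''-8L .
\]
As $|j'|<k'$ and $|j''|<k''$, we may apply $\Pi_{8L}^\omega$ to the other two factors without changing the integral.

Denote by $\Pi_0,\Pi_1,\Pi_2$ the multipliers now acting on the three factors, including the $\tilde P_{n_i}$. Choose an orthonormal basis $e_1,e_2,\omega$ of $\mathbb{R}^3$ and write $\sum_i\Pi_0B_i\,\Pi_1X_if$ in this basis. For the term in a direction $e\in\{e_1,e_2\}$ take
\[
S_0\bB=\Pi_0B_e,\qquad S_1=(mL)^{-1/2}\Pi_1X_e,\qquad\nu=(mL)^{1/2}.
\]
For the term in the direction $\omega$, the condition $\dive\bB=0$ gives $\Pi_0B_\omega=-X_\omega^{-1}\Pi_0\sum_eX_eB_e$. Take
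\[
S_0\bB=-(K/L)^{1/2}X_\omega^{-1}\Pi_0\sum_eX_eB_e,\qquad S_1=m^{-1}\Pi_1X_\omega,\qquad\nu=m(L/K)^{1/2}.
\]
In both cases $S_2=\Pi_2$ and $\nu\leq m(L/r)^{1/2}$. The $L^q$ bounds and \eqref{capbounds} follow from Lemma~\ref{lem:caps}(b),(c). By Lemma~\ref{lem:caps}(d) we have $S_i^\omega=S_i^\omega\Pi_{32L}^\omega$, so \eqref{square} follows from Lemma~\ref{lem:caps}(a).
\end{proof}

\subsection{Trilinear Estimates}

\begin{proposition}\label{prop:tri}
Let $\bB,f,g$ have modulation at most $L$. Let $h_1,h_2,h_3$ be these three waves in any order, and let $n$ be the frequency of $h_1$. Then
\begin{align}
|\T|&\la r^\epsilon m\min(L,r)^{1/2}n^{1/2}\|h_1\|_W\|h_2\|_{2,2}\|h_3\|_{\infty,2},\label{T1}\\
|\T|&\la mr^{1/2}\min(L,r)\|h_1\|_{2,2}\|h_2\|_{2,2}\|h_3\|_{\infty,2}\qquad\text{if }n=r,\label{T2}\\
|\T|&\lb mM(KL)^{1/2}\|\bB\|_{\infty,1}\|f\|_W\|g\|_W.\label{T3}
\end{align}
\end{proposition}

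\begin{proof}
Apply Lemma~\ref{lem:angular}. For \eqref{T1} and \eqref{T2} we argue at each fixed time. We take the supremum in $\omega$ on the factor of frequency $r$, and use Cauchy--Schwarz in $\omega$ on the other two, for which $M/n_i\simeq1$. The bound \eqref{T2} then follows from \eqref{square} and \eqref{capbounds}.

For \eqref{T1} use $|\int h_1h_2h_3|\la\|h_1\|_{(r)}\|h_2\|_2\|h_3\|_2$. By \eqref{holder} this holds whichever factor has frequency $r$. If that factor is $h_1$, then $\sup_\omega\|S^\omega h_1\|_\infty\la\|h_1\|_\infty$, and Lemma~\ref{lem:strichartz} applies. If not, we use
\begin{equation}\label{vector}
\Big(\iint\|S_i^\omega h\|_{(r')}^2\,\d\tau\,\d\varpi\Big)^{1/2}\la(r')^\epsilon(r'M)^{1/2}\|h\|_W,\qquad r'\la n_i,
\end{equation}
with $r'=r$. This follows from the first inequality of Lemma~\ref{lem:strichartz}, Minkowski's inequality and \eqref{square}, because $S_i^\omega$ commutes with each $Q_{L'}$.

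Finally, \eqref{holder} bounds the spatial integral by $\|\bB\|_1\|S_1^\omega f\|_{(r)}\|S_2^\omega g\|_{(K)}$. (If $m<K$, then $K\simeq M$, and the last two norms control the $L^\infty$ norms.) Two applications of \eqref{vector} give the factor $m(L/r)^{1/2}(rM)^{1/2}(KM)^{1/2}$, which is \eqref{T3}.
\end{proof}

\begin{definition}
Let $p\geq1$. A wave $f$ is a \emph{$p$-wave} if $\|f\|_{\infty,2}\leq1$ and $\|f\|_W\leq p^{1/2}$.
\end{definition}

The example to keep in mind is a succession of $p$ free waves of unit norm.

\begin{lemma}\label{lem:pwave}
Let $f,g$ be $p$-waves, and let $\bB$ have modulation at most $L$. Put $\T^\flat=\T(\bB,Q_{\leq L}f,Q_{\leq L}g)$ and $\T^\sharp=\T-\T^\flat$. Then
\begin{align}
|\T^\sharp|&\lb m(KLp)^{1/2}\|\bB\|_{2,2},&|\T^\sharp|&\lb mM^{1/2}p\|\bB\|_{\infty,2},\label{sharp}\\
|\T|&\lb m(MLp)^{1/2}\|\bB\|_{2,2},&|\T|&\lb m(Kp)^{1/2}L\|\bB\|_{2,2}.\label{full}
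\end{align}
\end{lemma}

\begin{proof}
We have $\T^\sharp=\sum_{L'>L}\big(\T(\bB,Q_{L'}f,Q_{\leq L'}g)+\T(\bB,Q_{\leq L'/2}f,Q_{L'}g)\big)$. Apply \eqref{T1} to each term, with $h_2$ the factor carrying $Q_{L'}$, and note that
\[
\sum_{L'}\min(L',r)^{1/2}(p/L')^{1/2}\la p^{1/2}\log2r .
\]
The choice $h_1=\bB$ gives the first bound in \eqref{sharp}, and $h_3=\bB$ gives the second.

Applying \eqref{T1} to $\T^\flat$ with $h_2=\bB$, and adding the first bound in \eqref{sharp}, gives the first bound in \eqref{full}. This implies the second if $m<K$, since then $M\simeq K$. If $K\leq m$, estimate $\T^\flat$ by \eqref{T2} with $h_1=\bB$ instead.
\end{proof}

\subsection{Interaction Through the Maxwell Field}
The next proposition is the source of the gain over long times.

\begin{proposition}\label{prop:maxwell}
Let $f,g,f',g'$ be $p$-waves supported in $0\leq\tau\leq1$, with frequencies $m\leq M$ and $m'\leq M'$.
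\begin{enumerate}[(i)]
\item If $\mathbf{b}\in L^2(\Sp^3)$ is divergence free of frequency $K$, then
\[
|\T(\e^{-i\tau\curl}\mathbf{b},f,g)|\lb m(Kp)^{1/2}\|\mathbf{b}\|_2 .
\]
\item Let $\cR$ be $1$ or $K\curl^{-1}$, and let $\bB(\tau)=\int_0^\tau\e^{-i(\tau-\tau')\curl}\cR P_K\cP(g'\nabla f')(\tau')\,\d\tau'$. Then
\[
|\T(\bB,f,g)|\lb p\,mm'\min(M,M').
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{helicity}, $\chi(\tau)\e^{-i\tau\curl}\mathbf{b}$ is the sum of two waves whose $Q_L$ pieces have norm $\la L^{-10}\|\mathbf{b}\|_2$. Sum the second bound in \eqref{full} over $L$.

(ii) We may assume that $K\la M,M'$. By \eqref{helicity}, $\T(\bB,f,g)$ is the sum of two expressions
\[
\iint(g\nabla f)\cdot G\cR'(g'\nabla f'),\qquad G=\int\kappa(\sigma)\e^{\pm i\sigma\Lambda}\mathcal{T}_\sigma\,\d\sigma ,
\]
where $\kappa(\sigma)=1_{\sigma>0}\chi(\sigma)\e^{i\sigma}$, and $\cR'=\cR P_K\cP_\mp=\cP\cR'\cP$ has order zero. Transposition reverses the sign and replaces $\kappa(\sigma)$ by $\kappa(-\sigma)$. Neither change affects what follows, so we may assume that $M'\leq M$.

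Since $|\partial^j\hat\kappa(\xi)|\la(1+|\xi|)^{-1-j}$, a dyadic decomposition gives $\kappa=\sum_L\kappa_L$, with $\hat\kappa_L$ supported in $[-2L,2L]$ and $|\kappa_L(\sigma)|\la_j(1+L|\sigma|)^{-j}$ for all $j$. The corresponding operator $G_L=\hat\kappa_L(\Theta)$ has norm $\la1/L$ on $L^2$. As $\|g\nabla f\|_{2,2}$ and $\|g'\nabla f'\|_{2,2}$ are $O(M^{5/2})$, the terms with $L>M^5$ contribute $O(1)$ in total. It is therefore enough to prove that
\[
|\T(\bB_L,f,g)|\lb pmm'M',\qquad\bB_L=G_L\cR'(g'\nabla f'),
\]
uniformly in $L$. The wave $\bB_L$ has modulation at most $L$. By duality and the first bound in \eqref{full},
\begin{equation}\label{BL}
\|\bB_L\|_{2,2}\lb m'(M'p/L)^{1/2}.
\end{equation}
If $M\la K$, then $M\simeq M'$, and the first bound in \eqref{full} finishes the proof.

Suppose that $M\gg K$, so that $m\simeq M$ and $r=K$. By \eqref{sharp} and \eqref{BL},
\[
|\T^\sharp(\bB_L,f,g)|\lb pmm'(KM')^{1/2}\la pmm'M' .
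\]
Apply Lemma~\ref{lem:angular} to $\T^\flat(\bB_L,f,g)$, and put $h^\omega=S_1^\omega Q_{\leq L}f\;S_2^\omega Q_{\leq L}g$. By \eqref{square}, $\int\|h^\omega(\tau)\|_1\,\d\varpi\la1$ for almost every $\tau$. Transposing, each of the resulting terms becomes $\T(\bB',f',g')$, where
\[
\bB'(\tau)=\nu(\cR')^t\iint\kappa_L(\sigma)\,(S_0^\omega\e^{\pm i\sigma\Lambda})^t\,h^\omega(\tau+\sigma)\,\d\sigma\,\d\varpi .
\]
This is a divergence free wave of frequency $K$ and modulation at most $L$. Since $|\nu|\la m(L/K)^{1/2}$, the transposes of the bounds \eqref{capbounds} give
\[
\|\bB'\|_{\infty,1}\la m(KL)^{-1/2},\qquad\|\bB'\|_{\infty,2}\la mK^{1/2}.
\]
The first of these and \eqref{T3} give $|\T^\flat(\bB',f',g')|\lb pmm'M'$. The second and \eqref{sharp} give $|\T^\sharp(\bB',f',g')|\lb pmm'(KM')^{1/2}$. This completes the proof.
\end{proof}

\section{Well-Posedness}\label{sec:lwp}

Let $\phi_\pm=\frac12(\phi\mp i\Lambda^{-1}\psi)$ and $\bZ=\curl\bA+i\dot\bA$. Then
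\begin{equation}\label{Z}
\dot\bZ=-i\curl\bZ-i\cP\bJ .
\end{equation}
The map $u\mapsto U=(\phi_\pm,\cP_\pm\curl^{-1}\bZ)$ is a linear isomorphism onto its image, with $\|U\|_{H^s}\simeq\|u\|_{\cH^s}$. By \eqref{helicity}, the system \eqref{system} becomes
\begin{equation}\label{half}
(\partial_\tau\mp i\Lambda)U=\cN(U),
\end{equation}
each component having its own sign. Up to operators of order zero, $\cN(U)$ consists of the linear term $U$ and the terms
\begin{equation}\label{terms}
\begin{gathered}
\Lambda^{-1}(\bA\cdot\nabla\phi),\quad\Lambda^{-1}\cP\Im(\bar\phi\nabla\phi),\qquad\Lambda^{-1}(|\bA|^2\phi),\quad\Lambda^{-1}(|\phi|^2\bA),\\
a\phi,\quad\Lambda^{-1}(a\psi).
\end{gathered}
\end{equation}

To work on intervals of length $1/\lambda$, define
\[
\|f\|_\cX=\lambda^{-1/4}\|(\lambda+|\Theta|)^{3/4}f\|_{2,2},\qquad\|F\|_\cY=\lambda^{-1/4}\|(\lambda+|\Theta|)^{-1/4}F\|_{2,2}.
\]
Then $\|f\|_{\infty,2}+\|f\|_W\la\|f\|_\cX$ and $\|F\|_\cY\leq\lambda^{-1/2}\|F\|_{2,2}$. After conjugating by $\e^{\pm i\tau\Lambda}$ and rescaling $\tau$, these are the norms of $H^{3/4}(\mathbb{R};L^2)$ and $H^{-1/4}(\mathbb{R};L^2)$. Two standard facts therefore hold uniformly in $\lambda$ (see \cite[\S2.6]{Tao06}). Multiplication by the indicator of a time interval is bounded on $\cY$, and
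\begin{equation}\label{linear}
\|\chi(\lambda\tau)f\|_\cX\la\|f(0)\|_2+\|(\partial_\tau\mp i\Lambda)f\|_\cY .
\end{equation}

\begin{proposition}\label{prop:nonlinear}
Let $0<\delta<1/4$ and $\fc=\lambda^{-1/4}\sup_nn^{3/4+\delta}\|U_n\|_\cX$. Then
\[
\|P_n\cN(U)\|_\cY\la(\lambda^{-1}+\fc+\fc^2)\sum_{M\gtrsim n}(M/n)^{3/4}\|U_M\|_\cX .
\]
The same holds for the associated multilinear forms, with one argument measured by the sum and the others by $\fc$, the result being summed over the choice of that argument.
\end{proposition}

\begin{proof}
Take $\epsilon=\delta/2$. The linear term is clear.

\emph{Quadratic terms.} By duality we estimate $\T$ when two of its arguments have unit $\cX$ norm and the third, $h$, has unit norm in the dual of $\cY$. Group all modulations below $\lambda$ into $Q_\lambda$. For $L\geq\lambda$,
\[
\|Q_Lh\|_{2,2}\la(\lambda L)^{-1/4},\qquad\|Q_{\leq L}h\|_{\infty,2}+\|Q_{\leq L}h\|_W\la(L/\lambda)^{1/4},
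\]
while the other two arguments have $Q_L$ pieces of norm $\la\lambda^{1/4}L^{-3/4}$. Decompose according to the largest modulation $L$, and apply \eqref{T1} with $h_2$ the factor which carries it. The product of the three norms is $\la(\lambda L)^{-1/4}$. Summing over $L$, we obtain
\begin{equation}\label{quad}
|\T|\la r^\epsilon m(r/\lambda)^{1/4}M^{1/2}.
\end{equation}
If $h$ is not the factor of frequency $r$, then $M^{1/2}$ may be replaced by $r^{1/2}$. Indeed, we may choose $h_1$ to be the factor of frequency $r$, unless that factor carries the largest modulation. In that case \eqref{T2} with $h_2=h$ gives
\[
\sum_Lmr^{1/2}\min(L,r)\lambda^{-1/4}L^{-3/4}\la mr^{1/2}(r/\lambda)^{1/4}.
\]
Now include the factor $n^{-1}$ from $\Lambda^{-1}$. If the output frequency $n$ is not the lowest, we obtain $\fc\,r^{-\delta/2}\|U_{M'}\|_\cX$ for some $M'\simeq n$, and this is summable in $r$. If $n=r$, then \eqref{quad} gives $\fc\,(M/n)^{3/4}\|U_M\|_\cX$.

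\emph{Cubic terms.} For frequencies $n_1\leq n_2\leq n_3$, Bernstein's inequality gives
\begin{equation}\label{cubic}
\|P_n(f_{n_1}f_{n_2}f_{n_3})\|_2\la\|f_{n_1}\|_\infty\min(n,n_2)^{3/2}\|f_{n_2}\|_2\|f_{n_3}\|_2 .
\end{equation}
By Lemma~\ref{lem:strichartz}, the contribution to the $\cY$ norm is at most
\[
C\lambda^{-1/2}n_1^{1+\epsilon}n_2^{1/2}\prod_i\|U_{n_i}\|_\cX\la\fc^2n_1^{1/4-\delta/2}n_2^{-1/4-\delta}\|U_{n_3}\|_\cX .
\]
This is summable over $n_1\leq n_2$, and $n_3\gtrsim n$.

\emph{Terms containing $a$.} For $m\leq M$ and $r=\min(K,m)$, \eqref{holder} and Lemma~\ref{lem:strichartz} give
\begin{equation}\label{bilinear}
\|P_K(f_mg_M)\|_{2,2}\la r^\epsilon(rm)^{1/2}\|f_m\|_W\|g_M\|_{\infty,2}.
\end{equation}
Apply this to $\rho$ and sum over $m$, recalling that $m\simeq M$ or $M\simeq K$. We find
\begin{equation}\label{abound}
\|a_K\|_{2,2}\la\fc\lambda^{1/4}K^{-3/2}\sum_{M\gtrsim K}M^{3/4-\delta/2}\|U_M\|_\cX\la\fc^2\lambda^{1/2}K^{-3/2-\delta}.
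\end{equation}
By Bernstein's inequality, $a_K\phi_m$ and $\Lambda^{-1}(a_K\psi_m)$ contribute at most
\[
C\lambda^{-1/2}\max(1,m/n)\min(K,m,n)^{3/2}\|a_K\|_{2,2}\|U_m\|_\cX .
\]
If $m\simeq n$, or if $m\simeq K\gg n$, the last bound in \eqref{abound} gives $\fc^2K^{-\delta}\|U_m\|_\cX$. If $m\ll n\simeq K$, the first gives $\fc^2(m/n)^{3/4}\sum_{M\gtrsim n}(M/n)^{3/4}\|U_M\|_\cX$. Both are summable.
\end{proof}

\begin{corollary}\label{cor:lwp}
Let $3/4<s_0\leq s$ and $R>0$. There is $\lambda=\lambda(s,s_0,R)$ such that all data $u\in\cH^s$ with $\|u\|_{\cH^{s_0}}<R$ have a solution in $C([-1/\lambda,1/\lambda];\cH^s)$, with
\[
\|u(\tau)\|_{\cH^s}\la\|u(0)\|_{\cH^s}.
\]
When $s=s_0$, the solution map is real analytic and Lipschitz on the ball of radius $R$. Smooth data have unique smooth solutions, which continue as long as their $\cH^{s_0}$ norm stays bounded.
\end{corollary}

\begin{proof}
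Define $\cX^s$ by $\|U\|_{\cX^s}^2=\sum_nn^{2s}\|U_n\|_\cX^2$, and $\cY^s$ likewise. For small $\delta$ we have $\fc\la\lambda^{-1/4}\|U\|_{\cX^{s_0}}$. Since $s>3/4$, Proposition~\ref{prop:nonlinear} and Schur's test show that $\cN:\cX^s\to\cY^s$ is a bounded polynomial map, with
\[
\|\cN(U)\|_{\cY^s}\la(\lambda^{-1}+\fc+\fc^2)\|U\|_{\cX^s}.
\]
By \eqref{linear}, the Duhamel map of \eqref{half}, multiplied by $\chi(\lambda\tau)$, is a contraction on a ball of radius $O(R)$ in $\cX^{s_0}$ once $\lambda$ is large. Its fixed point is Lipschitz in the data, and is analytic by the implicit function theorem. The displayed bound keeps the iterates, and hence their limit, bounded in $\cX^s$ by $C\|u(0)\|_{\cH^s}$. Iterating this for each $s$ gives the continuation of smooth solutions. Their uniqueness follows from the contraction estimate on short intervals.
\end{proof}

\section{The Modified Energy}\label{sec:energy}

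\subsection{Definition}
In this section and the next we fix $3/4<s<1$ and a large dyadic $\lambda$, and set
\[
\gamma=s-\tfrac34,\qquad N=\lambda^2,\qquad\vartheta=\lambda^{-\gamma}.
\]
Let $I=\iota(\Lambda)$, where $\iota(k)$ is a fixed smooth nonincreasing function of $k/N$, equal to $1$ for $k\leq N$ and to $(N/k)^{1-s}$ for $k\geq2N$. Define
\[
\cE=\tfrac12\big(\|I\psi\|_2^2+\|\D I\phi\|_2^2+\|I\phi\|_2^2+\|I\bE\|_2^2+\|\curl I\bA\|_2^2\big).
\]
The covariant derivative here contains $\bA$ itself, and not $I\bA$. We assume throughout that $u$ is a smooth solution on $[0,\tau_*]$, $\tau_*\leq1$, and that
\begin{equation}\label{boot}
\cE(\tau)\leq\vartheta^2\lambda\qquad\text{for }0\leq\tau\leq\tau_* .
\end{equation}
All constants are independent of $\lambda$, $\tau_*$ and $u$. The size of the solution at frequency $n$ is measured by
\[
\mu_n=\vartheta\lambda^{1/2}\max(1,n/N)^{1/4-\gamma}\simeq\vartheta\lambda^{1/2}/\iota(n).
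\]
This sequence is nondecreasing, and $\mu_n\la\vartheta n^{1/2}$ for $n\gtrsim\lambda$. Moreover, a sum $\sum_{M\geq n}M^{-\alpha}\mu_M^j$ is comparable to its first term whenever $\alpha>j(1/4-\gamma)$.

\subsection{Conversion to Sobolev Norms}
We write $v$ for any of $\phi,\bA,a$, and $\partial v$ for any of $\nabla v,\psi,\dot\bA$.

\begin{lemma}\label{lem:fixed}
At each time $\|u\|_{\cH^s}\la\lambda^{3/2}$, and for $n\geq\lambda/128$
\[
n\|v_n\|_2+\|\partial v_n\|_2\la\mu_n,\qquad n\|P_{\leq n}v\|_\infty+\|P_{\leq n}\partial v\|_\infty\la n^{3/2}\mu_n .
\]
\end{lemma}

\begin{proof}
The fields $\dot\bA$ and $\nabla a$ are orthogonal. So \eqref{boot} bounds $I\bA$ and $Ia$ in $H^1$, and $I\psi$ and $I\dot\bA$ in $L^2$, by $C\mu_\lambda$. With Bernstein's inequality this settles all fields except $\phi$.

Let $\varphi=I\phi$. The diamagnetic and Sobolev inequalities give $\|\varphi\|_6\la\mu_\lambda$, and hence $\|P_{\leq\lambda}\phi\|_\infty\la\lambda^{1/2}\mu_\lambda$. It remains to show that $\|P_{>\lambda/512}\nabla\varphi\|_2\la\mu_\lambda$. Write $\bA=\bA'+\bA''$ with $\bA'=P_{\leq\lambda}\bA$, so that
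\[
\nabla\varphi=\D\varphi-i\bA''\varphi-i\bA'\varphi .
\]
We have $\|\bA''\|_3\la\sum_{n>\lambda}n^{-1/2}\mu_n\la1$, so the first two terms are $O(\mu_\lambda)$ in $L^2$. For the third,
\begin{align*}
\|\nabla(\bA'\varphi)\|_2&\la\|\nabla\bA'\|_3\|\varphi\|_6+\|\bA'\|_\infty\big(\|\D\varphi\|_2+\|\bA''\varphi\|_2\big)+\|\bA'\|_6^2\|\varphi\|_6\\
&\la\lambda^{1/2}\mu_\lambda^2+\mu_\lambda^3\la\lambda\mu_\lambda .
\end{align*}
Its part of frequency $\gtrsim\lambda$ is thus $O(\mu_\lambda)$ in $L^2$ as well. Finally, $\|u\|_{\cH^s}\la\|Iu\|_{\cH^1}\la\lambda\mu_\lambda$.
\end{proof}

\subsection{Spacetime Bounds}

\begin{lemma}\label{lem:short}
On every interval $\cI\subset[0,\tau_*]$ of length at most $1/\lambda$, the function $P_{>\lambda/2}U$ is the restriction of some $V$ with $\|V_n\|_\cX\la\mu_n/n$ for all $n$.
\end{lemma}

\begin{proof}
Write $f^\lo=P_{\leq\lambda/2}f$ and $f^\hi=f-f^\lo$. Then
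\[
(\partial_\tau\mp i\Lambda)U^\hi=\cN(U^\hi)^\hi+F,\qquad F=\big(\cN(U)-\cN(U^\hi)\big)^\hi .
\]
We first show that at each time
\begin{equation}\label{Fbound}
\|F_n\|_2\la\lambda\mu_n/n .
\end{equation}
By Lemma~\ref{lem:fixed}, $\|v^\lo\|_\infty\la\lambda$ and $\|\partial v^\lo\|_\infty\la\lambda^2$. In every product which contributes to $F_n$, the highest dyadic frequency is $\gtrsim n$ and at least $\lambda/128$. So the $L^2$ bounds of Lemma~\ref{lem:fixed} apply to that factor.

The quadratic terms of \eqref{terms} with a low factor, and the terms $a\phi^\lo$ and $\Lambda^{-1}(a\psi^\lo)$, now satisfy \eqref{Fbound} by H\"older's inequality. So do the cubic terms with at least two low factors. By \eqref{cubic}, those with one low factor are bounded by
\[
C\lambda\sum_{n_2\gtrsim\lambda}n_2^{-1/2}\mu_{n_2}\sum_{n_3\gtrsim n}\mu_{n_3}/n_3\la\lambda\mu_n/n .
\]

There remain $b\phi^\hi$ and $\Lambda^{-1}(b\psi^\hi)$, where $b=a-a'$ and $a'$ is the Coulomb potential of $U^\hi$. For $K\la\lambda$ we have $\|a'_K\|_\infty\la K\sum_{M\gtrsim\lambda}\mu_M^2/M\la K$. Together with Lemma~\ref{lem:fixed}, this shows that $\|P_{\leq16\lambda}b\|_\infty\la\lambda$. For $K>16\lambda$, the function $\Delta b_K$ consists of products of a low and a high factor. Hence
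\[
\|b_K\|_2\la\lambda\mu_K/K^2,\qquad\|b_K\|_\infty\la\lambda K^{-1/2}\mu_K .
\]
We separate the cases in which the frequency of $\phi^\hi$ or $\psi^\hi$ is comparable to $n$, much smaller, or much larger. The two terms are then bounded by a multiple of
\[
\frac{\lambda\mu_n}{n}+\frac{\lambda\mu_n}{n^2}\sum_{m\leq n}m^{1/2}\mu_m+\frac\lambda n\sum_{K\geq n}K^{-1/2}\mu_K^2\la\frac{\lambda\mu_n}{n}.
\]
This proves \eqref{Fbound}, and so $\|1_{\cI'}F_n\|_\cY\la\mu_n/n$ for every interval $\cI'\subset\cI$.

Let $\tau_0$ be the left endpoint of $\cI$, and let $\cI'=[\tau_0,\tau']$. Solve the linear equation with data $U^\hi(\tau_0)$ and source $1_{\cI'}(\cN(U^\hi)^\hi+F)$. Multiply the result by $\chi(\lambda(\tau-\tau_0))$ and call it $V$. Then $V=U^\hi$ on $\cI'$, so we may replace $\cN(U^\hi)$ by $\cN(V)$ in the source. The quantity $\beta(\tau')=\sup_n(n/\mu_n)\|V_n\|_\cX$ is continuous, because $u$ is smooth, and $\beta(\tau_0)\la1$. With $\delta=\gamma/2$,
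\[
\fc(V)\la\beta\lambda^{-1/4}\sup_{n\gtrsim\lambda}n^{-1/4+\delta}\mu_n\la\beta\lambda^{-\gamma/2}.
\]
Also $\sum_{M\gtrsim n}(M/n)^{3/4}\mu_M/M\la\mu_n/n$. Hence \eqref{linear} and Proposition~\ref{prop:nonlinear} give
\[
\beta\la1+\big(\lambda^{-1}+\beta\lambda^{-\gamma/2}+\beta^2\lambda^{-\gamma}\big)\beta .
\]
For large $\lambda$, continuity implies that $\beta\la1$ on all of $\cI$.
\end{proof}

\begin{corollary}\label{cor:pwave}
Let $1\leq p\leq\lambda$, and let $\cI\subset[0,\tau_*]$ be an interval of length at most $p/\lambda$. For $n>\lambda$, each component of $1_\cI U_n$ is $O(\mu_n/n)$ times a $p$-wave.
\end{corollary}

\begin{proof}
Let $g=(n/\mu_n)\e^{\mp i\tau\Lambda}1_\cI U_n$, so that $\|g\|_{\infty,2}\la1$ and $\|g\|_{2,2}^2\la p/\lambda$. It suffices to show that $\|\mathcal{T}_\sigma g-g\|_{2,2}^2\la p|\sigma|$, and this is clear for $|\sigma|\geq1/\lambda$. For smaller $\sigma$, divide $\cI$ into $O(p)$ intervals of length at most $1/\lambda$. The times within $|\sigma|$ of an endpoint contribute $O(p|\sigma|)$. By Lemma~\ref{lem:short}, the rest of each interval contributes $O(\lambda^{1/2}|\sigma|^{3/2})=O(|\sigma|)$.
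\end{proof}

\section{Almost Conservation of Energy}\label{sec:increment}

\begin{proposition}\label{prop:increment}
Under the assumption \eqref{boot}, $|\cE(\tau_*)-\cE(0)|\la\vartheta^3\lambda^{1+\epsilon}$.
\end{proposition}

The proof occupies this section. All dyadic decompositions now begin at $\lambda$, so that $v_\lambda$ stands for $P_{\leq\lambda}v$. Time integrals are over $[0,\tau_*]$ unless stated otherwise.

\subsection{Error Terms}
Let $\varphi=I\phi$. Then $\D_0\varphi=I\psi+\mathsf{e}_1$ and $\D_0I\psi=\D\cdot\D\varphi-\varphi+\mathsf{e}_2$, where
\[
\mathsf{e}_1=-i[I,a]\phi,\qquad\mathsf{e}_2=2i[I,\bA\cdot\nabla]\phi-[I,|\bA|^2]\phi-i[I,a]\psi .
\]
Using $[\D_0,\D]=i\bE$ and \eqref{ampere}, we obtain
\begin{equation}\label{derivative}
\dot\cE=\langle\bE,\Im(\bar\varphi\D\varphi)-I^2\bJ\rangle+\langle\D\mathsf{e}_1,\D\varphi\rangle+\langle\mathsf{e}_1,\varphi\rangle+\langle\mathsf{e}_2,I\psi\rangle .
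\end{equation}
Regard this as a polynomial in $\phi,\psi,\bA,\dot\bA,a$, and decompose each factor dyadically. The contribution of frequencies which are all at most $N/128$ vanishes, since $I$ then acts as the identity. We shall show that every other dyadic term, integrated in time, is
\begin{equation}\label{target}
\lb\frac{\lambda\mu_{\bar n}^4}{\bar n}+\frac{\vartheta\lambda^2\mu_{\bar n}^2}{\bar n}+\mu_\lambda\mu_{\bar n}^2\Big(\frac\lambda{\bar n}\Big)^{1/2},
\end{equation}
where $\bar n\gtrsim N$ is its highest frequency. In some cases we first expand $a$ or $\bA$ further, and $\bar n$ then includes the new frequencies. The number of terms with a given $\bar n$ is at most a power of $\log\bar n$. Since $\gamma>0$, the sum of \eqref{target} over $\bar n\gtrsim N$ converges, and is comparable to its value at $N=\lambda^2$. That value is $O(\vartheta^3\lambda^{1+\epsilon})$, so \eqref{target} implies the proposition.

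\subsection{Commutators and Products}
Left translations $\mathcal{L}_yf(x)=f(yx)$ commute with $X_i$, $\Lambda$ and $\cP$, and preserve products and all our norms. The operator $I$ is an average of left translations against a measure of bounded mass. If $h$ has frequency $K\ll M$ (or $h=h_\lambda$ and $K=\lambda\ll M$), and $f$ has frequency $M$, then
\[
[I,h]f=\int\kappa(y)\,(\mathcal{L}_yh-h)\,\mathcal{L}_yf\,\d y,\qquad\int|\kappa(y)|\,d(y,1)\,\d y\la\iota(M)/M,
\]
where $\kappa$ is the kernel of $I\tilde P_M$. Also $(\mathcal{L}_y-1)P_{\leq2K}$ is an average of left translations of mass $\la Kd(y,1)$. Thus:
\begin{equation}\label{comm}
[I,h]f\text{ is an average, of mass }\la\iota(M)K/M,\text{ of products of translates of }h\text{ and }f .
\end{equation}

Call $f_n$ a \emph{scalar factor} if it is obtained from $\phi_n$ or $\psi_n/n$ by conjugation, left translation and a bounded number of the operators $X_i/n$, $\Lambda^2/n^2$, $I/\iota(n)$. It obeys the bounds of Lemma~\ref{lem:fixed} for $\phi_n$, the $L^2$ bound being available only for $n>\lambda$. For $n>\lambda$, Corollary~\ref{cor:pwave} shows that $1_\cI f_n$ is $O(\mu_n/n)$ times a sum of two $p$-waves.

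On an interval of length at most $p/\lambda$, and for $v=\phi,\bA$,
\begin{equation}\label{L2Linf}
\|v_n\|_{2,\infty}+n^{-1}\|\partial v_n\|_{2,\infty}\lb p^{1/2}\mu_n,\qquad n\geq\lambda .
\end{equation}
This follows from Lemma~\ref{lem:strichartz} if $n>\lambda$, and from Lemma~\ref{lem:fixed} if $n=\lambda$. It holds for scalar factors as well.

Let $K\geq16\lambda$, and let $h=MP_K(f_mg_M)$, where $f_m,g_M$ are scalar factors with $m\leq M$. If $h\neq0$, then $M\gtrsim K$ and $M>\lambda$. On $[0,\tau_*]$ we have
\begin{equation}\label{hbounds}
\|h\|_{2,2}\lb(\lambda K/M)^{1/2}\mu_M^2,\qquad\|h\|_{1,\infty}\lb\lambda K\mu_M^2,\qquad\|h\|_{\infty,1}\la\mu_M^2/M\ \text{ if }M\gg K .
\end{equation}
Indeed, if $M\simeq K$, the first two bounds follow from \eqref{L2Linf} with $p=\lambda$. If $M\gg K$, then $m\simeq M$, and we use \eqref{holder} and Lemma~\ref{lem:strichartz} with $r=K$. The same bounds hold with $\tilde P_K$ in place of $P_K$, provided that $M>\lambda$.

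Now $\rho_K$ is a sum of bounded multiples of such functions $h$. Hence
\[
\|a_K\|_{2,\infty}\la K^{-1/2}\|\rho_K\|_{2,2}\lb\lambda^{1/2}K^{-1/2}\mu_K^2\la\lambda^{1/2}\mu_K .
\]
Using Lemma~\ref{lem:fixed} for $K<16\lambda$, we see that \eqref{L2Linf} with $p=\lambda$ also holds for $v=a$.

\subsection{Quartic and Quintic Terms}
After writing $I$ as an average of translations, the terms of degree at least four in \eqref{derivative} are averages of products of the form $\partial v\cdot v^3$ or $v^5$. The two highest frequencies are comparable to $\bar n$. Put these two factors in $L^\infty L^2$, and two others in $L^2L^\infty$. By Lemma~\ref{lem:fixed} and \eqref{L2Linf}, the quartic terms are $\lb\lambda\mu_{\bar n}^4/\bar n$, wherever the derivative falls. In the quintic term, the remaining factor is $O(\bar n^{1/2}\mu_{\bar n})=O(\bar n)$ in $L^\infty L^\infty$ and takes the place of the derivative. Both obey \eqref{target}.

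\subsection{Coulomb Terms}
Let $\mathbf{j}=\Im(\bar\varphi\nabla\varphi)-I^2\Im(\bar\phi\nabla\phi)$. The cubic terms which contain $a$ are
\[
-\langle\nabla a,\mathbf{j}\rangle,\qquad-\langle i[I,a]\phi,\Lambda^2I\phi\rangle,\qquad-\langle i[I,a]\psi,I\psi\rangle .
\]
Let $a$ have frequency $K$, and the other two factors frequencies $m\leq M$. Then $M\gtrsim\max(K,N)$. Using \eqref{comm} when $K\ll M$, each term is an average, of bounded mass, of expressions
\[
KM\iint\hat a_K\,f_m\,g_M ,
\]
where $f_m,g_M$ are scalar factors and $\hat a_K$ is a translate of $a_K$ or of $K^{-1}X_ia_K$.

If $K<16\lambda$, then $m\simeq M$ and $\|\hat a_K\|_{\infty,\infty}\la\vartheta\lambda$. The expression is then $\la\vartheta\lambda^2\mu_M^2/M$.

If $K\geq16\lambda$, substitute $a_K=\Delta^{-1}\rho_K$. We obtain terms $K^{-1}\iint h\,\cR h'$, where $\cR$ has order zero, and $h,h'$ obey \eqref{hbounds} with top frequencies $M,M'$. Let $\bar n=\max(M,M')$. If $\bar n\simeq K$, put both functions in $L^2L^2$. Otherwise put the one with top frequency $\bar n$ in $L^\infty L^1$, and the other in $L^1L^\infty$. In either case we obtain $\lb\lambda\mu_{\bar n}^4/\bar n$.

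\subsection{Null Form Terms}
The remaining terms are $\langle\dot\bA,\mathbf{j}\rangle$ and $2\langle i[I,\bA\cdot\nabla]\phi,I\psi\rangle$. Let the Maxwell factor have frequency $K$, and the others frequencies $m\leq M$. Again $M\gtrsim\max(K,N)$. Put $r=\min(K,m)$. Each term is an average, of mass $\la\iota(r)$, of expressions
\begin{equation}\label{nullterm}
\T(\bB,f_m,g_M),\qquad\bB\in\{\dot\bA_K,\,K\bA_K\},
\end{equation}
with scalar factors $f_m,g_M$. To see this for the second term, write $\psi_n$ as $n$ times a scalar factor. The factor $n$ is $O(K)$ if $K\simeq M$, and is reduced to $O(K)$ by \eqref{comm} if $K\ll M$. Any translation of $\bB$ can be moved onto $f_m$ and $g_M$. The bound on the mass holds because each term contains $I$ acting on at least one single factor.

If $K<16\lambda$, then $\|\bB\|_{\infty,\infty}\la\vartheta\lambda^2$. If $m=\lambda$, then $\|\nabla f_m\|_{\infty,\infty}\la\vartheta\lambda^2$. In both cases, putting the other two factors in $L^\infty L^2$ bounds \eqref{nullterm} by $C\vartheta\lambda^2\mu_M^2/M$.

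Assume from now on that $K\geq16\lambda$ and $m>\lambda$, and set
\[
p=\min(\lambda,K/\lambda).
\]
Divide $[0,\tau_*]$ into $O(\lambda/p)$ intervals $\cI=[\tau_0,\tau_1]$ of length at most $p/\lambda$. The field $\bB$ is the real or imaginary part of $\cR\bZ_K$, with $\cR=K\curl^{-1}$ or $\cR=1$. By \eqref{Z}, on $\cI$ we have
\begin{equation}\label{duhamel}
\bZ_K(\tau)=\e^{-i(\tau-\tau_0)\curl}\bZ_K(\tau_0)-i\int_{\tau_0}^\tau\e^{-i(\tau-\tau')\curl}P_K\cP(\bJ'+\bJ'')(\tau')\,\d\tau' .
\end{equation}
Here $\bJ'$ is the part of $\Im(\bar\phi\nabla\phi)$ in which both frequencies exceed $\lambda$, and $\bJ''=\bJ-\bJ'$. Since $\cP$ annihilates gradients, we may always place the derivative on the factor of lower frequency.

We claim that
\begin{equation}\label{remainder}
\|P_K\cP\bJ''\|_{L^1(\cI;L^2)}\la K^\epsilon\mu_K .
\end{equation}
The quadratic part of $\bJ''$ contributes at most $C(p/\lambda)\lambda^2\mu_K/K\la\mu_K$. In $|\phi|^2\bA$, put the two lower frequency factors in $L^2L^\infty$, using \eqref{L2Linf}. This contributes at most
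\[
C\sum_{n\gtrsim K}pn^{-1+\epsilon}\mu_n^3\la K^\epsilon\mu_K\cdot p\mu_K^2/K .
\]
If $K\leq N$, then $p\mu_K^2/K=\vartheta^2$. If $K>N$, then $p\mu_K^2/K=\vartheta^2(N/K)^{1/2+2\gamma}$. This proves \eqref{remainder}.

The first term in \eqref{duhamel} is a free wave of norm $O(\mu_K)$. The contribution of $\bJ''$ is a superposition of free waves on the intervals $[\tau',\tau_1]$, of total norm \eqref{remainder}. Corollary~\ref{cor:pwave} applies on each of these intervals, so we may use Proposition~\ref{prop:maxwell}(i). Summing over $\cI$ and including the mass $\iota(r)$, these two contributions are
\[
\lb\frac\lambda p\,\iota(r)\,\mu_K\,m(Kp)^{1/2}\,\frac{\mu_m}{m}\,\frac{\mu_M}{M}\la\mu_\lambda\mu_M^2\,\frac\lambda M\Big(\frac Kp\Big)^{1/2}\la\mu_\lambda\mu_M^2\Big(\frac\lambda M\Big)^{1/2}.
\]
We have used $\iota(r)\mu_r\simeq\mu_\lambda$ and $K/p=\max(K/\lambda,\lambda)\la M/\lambda$.

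Finally, decompose $\bJ'$ into products with frequencies $m'\leq M'$, and let $\bar n=\max(M,M')$. By Proposition~\ref{prop:maxwell}(ii), summed over $\cI$, each of them contributes
\[
\lb\frac\lambda p\,p\,mm'\min(M,M')\,\frac{\mu_m\mu_M\mu_{m'}\mu_{M'}}{mMm'M'}\leq\frac{\lambda\mu_{\bar n}^4}{\bar n}.
\]
This establishes \eqref{target} in all cases, and proves Proposition~\ref{prop:increment}.\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:estimates}}\label{sec:proof1}

Suppose first that $3/4<s<1$. Let $T>0$, and take smooth data with $\|u\|_{\cH^s}\leq R$. Since $H^s\subset L^4$ and $H^s\cdot H^{s-1}\subset H^{-1}$, we have $\|\bA I\phi\|_2+\|\nabla a\|_2\la R^2$. Therefore
\[
\cE(0)\la N^{2(1-s)}R^2+R^4=\lambda^{-2\gamma}R^2\cdot\vartheta^2\lambda+R^4 .
\]
Take $\epsilon=\gamma/2$ in Proposition~\ref{prop:increment}. As long as $\cE\leq\vartheta^2\lambda$, the energy $\cE$ changes by at most $C\lambda^{-\gamma/2}\vartheta^2\lambda$ on any interval of length at most one. Choose $\lambda$, of polynomial size in $1+R+T$, so large that
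\[
\cE(0)\leq\tfrac12\vartheta^2\lambda,\qquad C(1+T)\lambda^{-\gamma/2}\leq\tfrac14 .
\]
By continuity, $\cE\leq\vartheta^2\lambda$ for as long as the solution exists in $[0,T]$. Lemma~\ref{lem:fixed} then gives $\|u(\tau)\|_{\cH^s}\la\lambda^{3/2}$, so by Corollary~\ref{cor:lwp} the smooth solution exists on all of $[0,T]$. Negative times follow from the symmetry $(\tau,\psi,\dot\bA,a)\mapsto(-\tau,-\psi,-\dot\bA,-a)$. This proves global existence and (i) for smooth data.

Now let $3/4<s_0\leq s$. Lowering $s_0$ if necessary, we may assume that $s_0<1$. By (i), the $\cH^{s_0}$ norm is bounded on $[-T,T]$ in terms of $R$ and $T$. We may thus cover this interval by a bounded number of applications of Corollary~\ref{cor:lwp}, which gives the upper bound in (ii). The lower bound follows by applying the upper bound to $\Phi_{-\tau}$ and the data $\Phi_\tau u$. This proves (ii) for smooth data.

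Smooth solutions with data in a ball of $\cH^s$ are therefore uniformly bounded in $\cH^s$ on $[-T,T]$. On them, $\Phi_\tau$ is the composition of a fixed number of the local solution maps of Corollary~\ref{cor:lwp}, with $s_0=s$. These maps are Lipschitz and real analytic, and smooth data are dense. So the same composition is defined on the whole ball, and is the unique continuous extension of $\Phi_\tau$. The group law, the bounds and the conservation of $\mathcal{Q}$ pass to the limit. So do the equations, because their nonlinear terms are continuous from $\cH^s$ to distributions. Finally, $\Phi_{-\tau}$ is a real analytic inverse of $\Phi_\tau$.\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:scattering} and Corollary \ref{cor:main}}\label{sec:proof2}

The wave operators are the restrictions of $\Phi_{\pm\pi/2}$ to $\mathcal{A}^s$, and $\mathscr{S}$ is the restriction of $\Phi_\pi$. These maps and their inverses preserve $\mathcal{Q}$, so each maps $\mathcal{A}^s$ onto itself. The remaining assertions of Theorem~\ref{thm:scattering} were proved in Section~\ref{sec:proof1}.

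For the corollary we use the product estimates
\[
\|a\|_{H^k}\la\|u\|_{\cH^1}\|u\|_{\cH^k},\qquad\|a\phi\|_{H^{k-1}}\la\|a\|_{H^1}\|\phi\|_{H^k}+\|a\|_{H^k}\|\phi\|_{H^1}.
\]
Since $\psi=\dot\phi+ia\phi$, they give
\[
\mathrm{S}_k^{1/2}\la(1+\|u\|_{\cH^1})^2\|u\|_{\cH^k},\qquad\|u\|_{\cH^k}\la(1+\mathrm{S}_1^{1/2})\,\mathrm{S}_k^{1/2}.
\]
The first assertion now follows from Theorem~\ref{thm:estimates}(ii) with $s_0=1$. If $s>3/2$, then $\phi$, $\bA$ and $a$ are bounded on $|\tau|\leq\pi/2$ by Sobolev embedding. The decay rates follow from $\tilde\phi=\Omega\phi$, $\tilde A_\eta=\Omega a$ and $\tilde\bA=\bA$.\hfill$\blacksquare$

\appendix

\section{The Geometry of \texorpdfstring{$\Sp^3$}{S3}}

\subsection{Divergence Free Vector Fields}\label{app:curl}
In the frame $X=(X_1,X_2,X_3)$ we have $\dive\mathbf{V}=X\cdot\mathbf{V}$, $\curl\mathbf{V}=X\times\mathbf{V}-2\mathbf{V}$ and $\cP=1-\nabla\Delta^{-1}\dive$. These operators commute with $\Lambda$, because each $X_i$ does. The commutation relations give
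\[
X\times(X\times\mathbf{V})=\nabla\dive\mathbf{V}-\Delta\mathbf{V}+2X\times\mathbf{V}.
\]
Hence $(\curl+1)^2=\Lambda^2$ on divergence free fields, and the projections
\[
\cP_\pm=\tfrac12\big(1\pm\Lambda^{-1}(\curl+1)\big)\cP
\]
satisfy \eqref{helicity}. There are no nonzero harmonic $1$-forms on $\Sp^3$, so $\curl$ is invertible on divergence free fields, and $\|\curl\mathbf{V}\|_2\simeq\|\mathbf{V}\|_{H^1}$ for such fields.

\subsection{Angular Caps}
For $\omega\in\Sp^2$ let $X_\omega=\omega^jX_j$ and $D_\omega=-iX_\omega$, and let $\d\omega$ be the invariant probability measure on $\Sp^2$. The space $E_k$ consists of the matrix coefficients of the $k$-dimensional irreducible representation of $\mathrm{SU}(2)$. It is irreducible under left and right translations together. On it $D_\omega$ has the eigenvalues $j=1-k,3-k,\dots,k-1$, each with multiplicity $k$. If $e\perp\omega$, then $X_e$ changes $j$ by $\pm2$.

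Let $e_1,e_2,\omega$ be an orthonormal basis. The sub-Laplacian
\[
\ell=-X_{e_1}^2-X_{e_2}^2=\Lambda^2-1-D_\omega^2
\]
commutes with $D_\omega$. We use the following case of the multiplier theorem for sub-Laplacians on Lie groups of polynomial growth, due to Furioli, Melzi and Veneruso \cite{FMV06}; see also \cite[\S2]{GS12}.

\begin{theorem}\label{thm:FMV}
There is an integer $d_0$ such that, for $\beta\in C^{d_0}(\mathbb{R})$ supported in a fixed compact set, $0<t\leq1$, $1\leq q\leq\infty$ and $i=1,2$,
\[
\|\beta(t\ell)\|_{L^q\to L^q}+t^{1/2}\|X_{e_i}\beta(t\ell)\|_{L^q\to L^q}\la\|\beta\|_{C^{d_0}}.
\]
\end{theorem}

The constants are independent of the basis, since all these sub-Laplacians are conjugate under right translations. By transposition, the same bound holds for $\beta(t\ell)X_{e_i}$.

\begin{lemma}\label{lem:caps}
Let $\Pi_L^\omega=\chi((\Lambda-|D_\omega|)/L)$, and let $1\leq L\leq cn$, where $c$ is a small absolute constant. Let $h$ have spectrum in the support of $\tilde P_n$, and let $e\perp\omega$ be a unit vector.
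\begin{enumerate}[(a)]
\item We have $\int\Pi_L^\omega h\,\d\omega=c_L\Lambda^{-1}h$, where $c_L\simeq L$ depends only on $L$. Consequently
\[
\int\|\Pi_L^\omega h\|_2^2\,\d\omega\la(L/n)\|h\|_2^2 .
\]
\item We have $\|\Pi_L^\omega h\|_\infty\la nL^{1/2}\|h\|_2$.
\item If $G$ is $\e^{i\sigma\Lambda}\Pi_L^\omega\tilde P_n$ or $nX_\omega^{-1}\e^{i\sigma\Lambda}\Pi_L^\omega\tilde P_n$, then for $1\leq q\leq\infty$
\[
\|G\|_{L^q\to L^q}+(nL)^{-1/2}\|GX_e\|_{L^q\to L^q}\la(1+L|\sigma|)^C .
\]
\item We have $\Pi_L^\omega X_e=\Pi_L^\omega X_e\Pi_{4L}^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $\Pi_L^\omega$ commutes with left translations, and conjugation by a right translation rotates $\omega$. By Schur's lemma the average is a scalar on $E_k$. Taking the trace, for $k>2L$ this scalar is $c_L/k$, with $c_L=2\sum_{l\geq0}\chi((2l+1)/L)$. The second claim follows because $(\Pi_L^\omega)^2\leq\Pi_L^\omega$.

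(b) The joint eigenspaces with $k\simeq n$ and $k-|j|\leq2L$ span a space of dimension $O(n^2L)$. This space is invariant under left translations. Its reproducing kernel is therefore constant on the diagonal, where it is $O(n^2L)$.

(c) Let $x=D_\omega/n$ and $y=\ell/(nL)$. On the support of $G$ we have $|x|\simeq1$ and $0\leq y\la1$, and
\[
\frac\Lambda n=\Big(x^2+\frac{L}{n}y+\frac1{n^2}\Big)^{1/2},\qquad\frac{\Lambda-|D_\omega|}{L}=\frac{y+(nL)^{-1}}{|x|+\Lambda/n}.
\]
Both are smooth functions of $(x,y)$ near this region, uniformly in $n$ and $L$. Separating the two signs of $x$, we obtain
\[
G=\sum_\pm\e^{\pm i\sigma D_\omega}\beta_\pm(x,y),
\]
where $\beta_\pm$ is supported in a fixed compact set and $\|\beta_\pm\|_{C^d}\la_d(1+L|\sigma|)^d$ for every $d$. Write $\beta_\pm(x,y)=\int\e^{i\xi x}\hat\beta_\pm(\xi,y)\,\d\xi$. The operators $\e^{itD_\omega}$ are right translations, and so are isometries of $L^q$. It remains to apply Theorem~\ref{thm:FMV} to $\hat\beta_\pm(\xi,\cdot)$, with $t=(nL)^{-1}$, and to integrate in $\xi$.

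(d) This holds because $X_e$ preserves $k$ and changes $j$ by $\pm2$, and $2L+2\leq4L$.
\end{proof}

\end{document}
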